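# The Sperner property for $m$-divisible noncrossing partitions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Armstrong asked whether the poset of $m$-divisible noncrossing partitions of a finite Coxeter group is strongly Sperner. The answer is known for $m=1$; for $m\ge 2$ we know of no earlier result even on the ordinary Sperner property. We prove the Sperner property, for every $m$, for all products of groups of types $A$, $B$ and $I_2$. In particular it holds for Edelman's original posets. The main tool is a degree identity which we extract from the local action of the symmetric group studied by Simion and Stanley, and which we then realize for all $m$ by labeling coverings. For an arbitrary finite Coxeter group of rank $n$ we give a case-free proof of the Sperner property for $m>n/2$ and of the strong Sperner property for $m>n$. Armstrong's question in its full generality remains open.

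## 0. Introduction

In [Ed], Edelman studied the noncrossing partitions all of whose blocks have size divisible by $m$. Armstrong [Ar] extended the construction to every finite Coxeter group $W$, and asked whether the resulting posets are strongly Sperner [Ar, Open Problem 3.5.12]. For $m=1$ they are the noncrossing partition lattices. Symmetric chain decompositions of these were found by Simion and Ullman [SiU] in type $A$ and by Reiner [Rei] in type $B$. Mühle [Mü] completed the case $m=1$, using a computer for the exceptional groups, and recorded that the question is open for $m\ge2$. For $m\ge 2$ the posets are not rank-symmetric, so symmetric decompositions are not available.

The purpose of this paper is to settle the ordinary Sperner property in types $A$ and $B$, for all $m$ and in all ranks. Our starting point is the method of Simion and Stanley [SiSt]. They relabel the maximal chains of a poset so that adjacent labels can be interchanged by changing a single element of the chain. Hersh [He] used such local actions to obtain symmetric boolean decompositions. We use a different consequence, which does not require rank-symmetry. The labeling selects a sparse set of coverings in which up-degree minus down-degree depends only on the rank.

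Section 1 contains the definitions and a matching lemma. In Section 2 we show that such sets of coverings give the Sperner property, and that a labeling in the sense of [SiSt] provides them for $m=2$. In Section 3 we construct them for all $m$ in types $A$ and $B$. Section 4 contains the main result, Theorem 4.1: if $W$ has rank $n$ and is a product of groups of types $A$, $B$ and $I_2$, then the elements of rank $\lceil (mn-1)/(m+1)\rceil$ form an antichain of maximum size. Section 5 treats arbitrary $W$ of rank $n$. There we obtain the Sperner property for $m>n/2$ and the strong Sperner property for $m>n$.

These results do not answer all of Armstrong's question. We do not prove the strong Sperner property for $2\le m\le n$. Nor do we prove the Sperner property for $2\le m\le n/2$ when $W$ has a component of type $D$, $E$, $F$ or $H$. We do show that the normalized matching property, the usual route to such statements, fails in type $E_8$ for every $m\ge2$.

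## 1. Preliminaries

Let $P$ be a finite ranked poset with ranks $P_0,\dots,P_n$. We write $x\lessdot y$ if $y$ covers $x$. The poset is *Sperner* if no antichain is larger than the largest rank. It is *strongly Sperner* if, for every $j$, no union of $j$ antichains is larger than the union of the $j$ largest ranks. Both properties are preserved by duality.

We say that $P_k$ is *matched into* an adjacent rank if there is an injection into that rank sending each element to an element comparable with it. Suppose that every rank other than $P_{k^*}$ is matched into the adjacent rank in the direction of $P_{k^*}$. Then the matchings partition $P$ into $|P_{k^*}|$ chains, so $P$ is Sperner and $P_{k^*}$ is a largest rank.

For a set $E$ of coverings and $x\in P$, put
$$
u_E(x)=\#\{y:(x\lessdot y)\in E\},\qquad d_E(x)=\#\{z:(z\lessdot x)\in E\}.
$$
The following consequence of Hall's theorem is standard (see [En] for background).

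**Lemma 1.1.** *Suppose that $u_E(x)>0$ for all $x\in P_k$, and that $u_E(x)\ge d_E(y)$ whenever $x\in P_k$ and $(x\lessdot y)\in E$. Then $P_k$ is matched into $P_{k+1}$. The dual statement also holds.*

**Proof.** Let $X\subseteq P_k$, and let $Y$ be the set of upper ends of the coverings in $E$ starting in $X$. Summing over these coverings gives
$$
|X|=\sum \frac1{u_E(x)}\le\sum\frac1{d_E(y)}\le |Y|.
$$
Thus Hall's condition holds. ∎

Let $W$ be a finite Coxeter group of rank $n$, not necessarily irreducible. Let $c$ be the product of the simple reflections in some order. Write $|w|$ for the least number of reflections with product $w$. The *absolute order* is defined by $v\le w$ if $|v|+|v^{-1}w|=|w|$, and $NC(W)$ is the interval $[1,c]$.

Following [Ar], let $P^m(W)$ be the set of tuples $(w_1,\dots,w_m)$ such that
$$
c=w_0w_1\cdots w_m,\qquad |w_0|+|w_1|+\cdots+|w_m|=n
$$
for some, necessarily unique, $w_0$. The order is componentwise absolute order on $w_1,\dots,w_m$, and the rank is $n-|w_0|$. This poset is the dual of Armstrong's $NC^{(m)}(W)$. It satisfies
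$$
P^m(W\times W')\simeq P^m(W)\times P^m(W').
$$

A noncrossing partition is *$m$-divisible* if all its finite blocks have size divisible by $m$. Throughout, finer partitions are higher in the order.

**Proposition 1.2.** [Ar, Sections 4.3 and 4.5] *The poset $P^m(A_n)$ is isomorphic to the poset of $m$-divisible noncrossing partitions of $\{1,\dots,m(n+1)\}$. The poset $P^m(B_n)$ is isomorphic to the poset of centrally symmetric $m$-divisible noncrossing partitions of the vertices of a $2mn$-gon.*

## 2. Balanced sets of coverings and local actions

Fix $m\ge1$. For a poset $P$ with ranks $P_0,\dots,P_n$, put
$$
\Delta(k)=m(n-k)-k .
$$
We call a set $E$ of coverings *balanced* if
$$
u_E(x)-d_E(x)=\Delta(k)\qquad\text{for all }k\text{ and all }x\in P_k. \tag{1}
$$
Equation (1) is the diagonal part of a commutation relation of the kind familiar from differential posets [St1]. In place of the off-diagonal part we use one of the following conditions.

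(U) $d_E(y)\le d_E(x)+2$ for every covering $x\lessdot y$ in $E$.

(D) $d_E(y)\ge d_E(x)+1$ for every covering $x\lessdot y$ in $E$.

We call $P$ *$m$-balanced* if it has a balanced set satisfying (U) and a balanced set satisfying (D). The two sets may differ.

**Theorem 2.1.** *An $m$-balanced poset of rank $n$ is Sperner, and a largest rank is*
$$
k^*=\left\lceil\frac{mn-1}{m+1}\right\rceil .
$$

**Proof.** Note that $\Delta(k)\ge2$ for $k<k^*$, and $\Delta(k)\le1$ for $k\ge k^*$.

Let $k<k^*$, and let $E$ be a balanced set satisfying (U). For $x\in P_k$ we have $u_E(x)\ge d_E(x)+2$. This number is positive, and it is at least $d_E(y)$ whenever $(x\lessdot y)\in E$. By Lemma 1.1, $P_k$ is matched into $P_{k+1}$.

Let $k^*\le k<n$, and let $E$ be a balanced set satisfying (D). For $y\in P_{k+1}$ we have
$$
d_E(y)\ge-\Delta(k+1)=m+1-\Delta(k)>0 .
$$
If $(x\lessdot y)\in E$, then $u_E(x)\le d_E(x)+1\le d_E(y)$. By the dual of Lemma 1.1, $P_{k+1}$ is matched into $P_k$. ∎

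The Sperner property is not preserved by products in general, but the hypothesis of Theorem 2.1 is.

**Lemma 2.2.** *A product of two $m$-balanced posets is $m$-balanced.*

**Proof.** Given sets of coverings in the two factors, take the coverings of the product which fix one coordinate and change the other by a covering in the given set. Each of $u$, $d$ and $\Delta$ is then the sum of the corresponding quantities in the factors. Hence (1), (U) and (D) are inherited. ∎

We now explain how balanced sets arise from [SiSt]. Let $Q$ be a graded poset of rank $n$ with $\hat0$ and $\hat1$. An *$R^*S$-labeling* of $Q$ assigns to each maximal chain a word of $n$ labels from a totally ordered set. The $i$th label depends only on the part of the chain up to rank $i$, and two conditions hold.

($R^*$) A saturated chain from $\hat0$ to $v$ has, for each $v'\ge v$, exactly one saturated continuation to $v'$ whose new labels increase strictly.

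($S$) Distinct maximal chains have distinct words. If the labels in positions $i$ and $i+1$ differ, then interchanging them gives the word of a chain which differs from the given one only at rank $i$.

Condition ($S$) gives the local action of the symmetric group on maximal chains [SiSt, Theorem 4.1].

Let $I(Q)$ be the set of nonempty intervals of $Q$, ordered by reverse inclusion. The rank of an interval in $I(Q)$ is $n$ minus its length.

**Theorem 2.3.** *If $Q$ has an $R^*S$-labeling, then $I(Q)$ is $2$-balanced, and hence Sperner.*

**Proof.** Let $x=[v,v']$. By ($R^*$), exactly one maximal chain through $v$ and $v'$ has strictly increasing labels on each of $[\hat0,v]$, $[v,v']$ and $[v',\hat1]$. Let $A$, $B$, $C$ be the three sets of labels. By ($S$), the map $x\mapsto(A,B,C)$ is a bijection onto the triples of sets whose multiset union is the multiset of labels of some maximal chain.

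Let $p\in B\setminus A$. Use the local action to bring $p$ to the first position of the segment $B$. This leaves $v$ and $v'$ unchanged. The new chain contains an element $v''$ covering $v$, and sorting the labels below $v''$ does not move $v''$ or $v'$. Hence $(A\cup\{p\},B\setminus\{p\},C)$ corresponds to $[v'',v']$, which covers $x$. In the same way, moving $p\in B\setminus C$ from $B$ to $C$ gives an element covering $x$.

Let $E$ consist of these coverings. Then
$$
u_E(x)=|B\setminus A|+|B\setminus C|,\qquad d_E(x)=|A\setminus B|+|C\setminus B| .
$$
The difference is $2|B|-|A|-|C|$, which is (1) for $m=2$. Moving $p$ from $B$ to $A$ increases $d_E$ by $2$ if $p\in C$, and by $1$ otherwise. The other kind of move is symmetric. So $E$ satisfies both (U) and (D). ∎

**Remark 2.4.** The map $(w_1,w_2)\mapsto[w_1,cw_2^{-1}]$ is an isomorphism from $P^2(W)$ to $I(NC(W))$. Thus Theorem 2.3 and Stanley's parking function labeling [St2] already show that $P^2(A_n)$ is Sperner. The theorem applies equally to the intervals of the posets of shuffles labeled in [SiSt].

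The proof uses the fact that $B$ is adjacent to both $A$ and $C$. For $m\ge3$, a reflection leaving $w_0$ may have to pass other factors, and the local action alters those factors. In Section 3 we therefore construct the sets $E$ directly.

The dihedral groups show what such a construction looks like.

**Proposition 2.5.** *The poset $P^m(I_2(p))$ is $m$-balanced for all $m\ge1$ and $p\ge2$.*

**Proof.** The elements of rank one are the pairs $(t,j)$, meaning a reflection $t$ in position $j$. An element of rank two is either $(c,j)$ or is *mixed*, with reflections in two positions. Each $(t,j)$ is covered by $(c,j)$ and by $m-1$ mixed elements.

Choose two reflections $s,s'$. Let $E$ contain all coverings whose upper end is mixed, together with
$$
\hat0\lessdot(t,j)\lessdot(c,j)\qquad (t\in\{s,s'\},\ 1\le j\le m).
$$
The pair $(u_E,d_E)$ equals $(2m,0)$ in rank zero, $(m,1)$ or $(m-1,0)$ in rank one, and $(0,2)$ in rank two. So $E$ is balanced. Along each of its coverings, $d_E$ increases by $1$ or $2$. ∎

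## 3. A labeling for $m$-divisible noncrossing partitions

We begin with type $B$, from which type $A$ will follow by restriction. Put $\ell=mn$. Unrolling the $2\ell$-gon of Proposition 1.2 identifies $P^m(B_n)$ with the poset $\mathcal B_n$ of $m$-divisible noncrossing partitions of $\mathbf Z$ which are invariant under translation by $\ell$. The centrally symmetric block, if there is one, becomes an infinite block. Points and blocks will always be counted up to translation by $\ell$.

In a partition $\pi\in\mathcal B_n$, a finite block $A$ satisfies $\max A-\min A<\ell$, since otherwise it would meet or cross its translate. There is at most one infinite block, and it is invariant under translation. The rank $k$ of $\pi$ is the number of its finite blocks. Write $ma_1,\dots,ma_k$ for their sizes, and $ma_0$ for the number of points of the infinite block, with $a_0=0$ if there is none. Then
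$$
a_0+\sum_{i=1}^k(a_i-1)=n-k. \tag{2}
$$

A *run* is a nonempty finite set $C$ of consecutive elements of one block $A$, with $|C|$ divisible by $m$. We require $\min A\notin C$ if $A$ is finite, and $|C|\le ma_0$ if $A$ is infinite. Making each translate of $C$ a separate block gives a partition $\pi^C\in\mathcal B_n$ which covers $\pi$. The minima of the finite blocks of $\pi^C$ are those of $\pi$ together with the translates of $\min C$. In particular, the covering determines $C$ up to translation.

We label this covering by the point
$$
\lambda(C)=\min C-1 .
$$
As with the exceptional coverings of [SiSt, Section 3], the label is taken from the position immediately to the left of the change.

Call a point *early* in $\pi$ if its block contains at least $m$ larger elements, and *late* otherwise. By (2), there are $m(n-k)$ early points. An early point $p$ is *free* if $p+1$ lies in the same block, and *blocked* otherwise. Let $T(\pi)$ be the number of blocked points.

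If $p$ is blocked, then $p+1$ lies between two consecutive elements of the block of $p$, so it is the minimum of a finite block. Conversely, if $C$ is a finite block and $\lambda(C)$ is early, then $\lambda(C)$ is blocked. Hence
$$
T(\pi)=\#\{\text{finite blocks }C\text{ of }\pi:\lambda(C)\text{ is early}\}. \tag{3}
$$

For a free point $p$, let $C(p)$ be the longest run starting at $p+1$. Let $E^-$ be the set of all coverings $\pi\lessdot\pi^{C(p)}$.

**Proposition 3.1.** *The set $E^-$ is balanced and satisfies* (D).

**Proof.** Distinct free points give coverings with distinct labels. Therefore
$$
u_{E^-}(\pi)=m(n-k)-T(\pi). \tag{4}
$$

We claim that $p$ is late in $\pi^{C(p)}$. If its block in $\pi$ is finite, then fewer than $m$ elements of that block follow $C(p)$, by maximality. If its block is infinite, then $C(p)$ ends at $p+\ell$, so $p$ is the last element of the block $C(p)-\ell$. This proves the claim.

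Conversely, let $C$ be a finite block of $\pi'$ such that $p=\lambda(C)$ is late. Let $A'$ be the block containing $p$, which is then finite. Unite $C+j\ell$ with $A'+j\ell$ for all $j$. Uniting blocks which contain adjacent integers creates no crossing, so the result is a partition $\pi\in\mathcal B_n$. There are two cases.

(i) $A'$ is not a translate of $C$. In the block $A'\cup C$, the point $p$ is followed first by the elements of $C$ and then by fewer than $m$ further elements.

(ii) $A'$ is a translate of $C$. Then $A'=C-\ell$, and the translates of $C$ together form the infinite block of $\pi$.

In both cases $p$ is free in $\pi$, $C=C(p)$, and $\pi'=\pi^C$. Also, any covering in $E^-$ with upper end $\pi'$ and label $p$ must be this one.

The coverings in $E^-$ ending at a partition therefore correspond to its finite blocks $C$ with $\lambda(C)$ late. By (3),
$$
d_{E^-}(\pi)=k-T(\pi). \tag{5}
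$$
Subtracting (5) from (4) gives (1).

Finally, let $\pi'=\pi^{C(p)}$, and let $q$ be blocked in $\pi'$. Since $\pi'$ refines $\pi$, the point $q$ is early in $\pi$. It is not a translate of $p$, because $p$ is late in $\pi'$. Hence $q+1$ is already the minimum of a finite block of $\pi$, and $q$ is blocked in $\pi$. Thus $T(\pi')\le T(\pi)$, and (D) follows from (5). ∎

For (U) we use a different choice of runs. Call a block or a run *short* if it has exactly $m$ elements. Let $S(\pi)$ be the number of short blocks of $\pi$. A run is *interior* if its block has elements on both sides of it. Let $E^+$ be the set of coverings $\pi\lessdot\pi^C$ with $C$ a short interior run.

**Proposition 3.2.** *The set $E^+$ is balanced and satisfies* (U).

**Proof.** The infinite block has $ma_0$ short interior runs. A finite block of size $ma$ has $m(a-1)-1$ of them if $a\ge2$, and none if $a=1$. By (2),
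$$
u_{E^+}(\pi)=ma_0+\sum_{i=1}^k\bigl(m(a_i-1)-1\bigr)+S(\pi)=\Delta(k)+S(\pi). \tag{6}
$$

We show that each short block $C$ of $\pi'$ arises from exactly one covering $\pi\lessdot\pi^C=\pi'$ in $E^+$. Say that a block *encloses* $C$ if it has elements both to the left and to the right of $C$. The blocks enclosing $C$ are nested.

Suppose first that there is such a block, and let $A'$ be the innermost one. Unite $C+j\ell$ with $A'+j\ell$ for all $j$. Any other block lying in the same gap of $A'$ as $C$ fails to enclose $C$. It therefore lies between two consecutive elements of $A'\cup C$, and no crossing is created.

If no block encloses $C$, then $\pi'$ has no infinite block. Unite all translates of $C$. Every other block lies between two consecutive elements of this union, so again no crossing is created.

In either case we obtain $\pi\in\mathcal B_n$ in which $C$ is a short interior run and $\pi^C=\pi'$.

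For uniqueness, suppose that $C$ is a short interior run of a block $A$ of $\pi$, with $\pi^C=\pi'$. Any other block enclosing $C$ has all of $A$ in one of its gaps. So the part of $A$ left after removing the translates of $C$ is the innermost block of $\pi'$ enclosing $C$. The only exception occurs when $A$ is infinite and nothing is left, and then no block encloses $C$. Thus $\pi$ is the partition constructed above.

It follows that $d_{E^+}(\pi)=S(\pi)$, and (6) gives (1). Splitting one block creates at most two new short blocks, which proves (U). ∎

**Proposition 3.3.** *The poset $P^m(A_n)$ is $m$-balanced.*

**Proof.** Put $\ell=m(n+1)$. We find two copies of $P^m(A_n)$ in $\mathcal B_{n+1}$. Write
$$
\Delta_A(k)=m(n-k)-k,\qquad \Delta_B(k)=m(n+1-k)-k .
$$

Let $J$ be the order ideal of partitions in which $0$ belongs to an infinite block. Restriction to $\{1,\dots,\ell\}$ is a rank-preserving isomorphism from $J$ to $P^m(A_n)$. Restrict $E^+$ to $J$. Down-degrees are unchanged. At each element we lose exactly the $m$ upward coverings given by the short runs containing $0$. Since $\Delta_B(k)-m=\Delta_A(k)$, the restricted set is balanced and satisfies (U).

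Let $K$ be the order filter of partitions refining the partition into the intervals $\{j\ell+1,\dots,(j+1)\ell\}$. Restriction to $\{1,\dots,\ell\}$ is an isomorphism from $K$ to $P^m(A_n)$ which lowers ranks by one. Restrict $E^-$ to $K$. Up-degrees are unchanged. In every element of $K$, the point $0$ is late and $1$ is the minimum of a block. So there is exactly one downward covering with label $0$, and it leaves $K$. The other downward coverings in $E^-$ unite blocks within a single interval, and stay in $K$. Thus every down-degree decreases by exactly one. Since $\Delta_B(k+1)+1=\Delta_A(k)$, the restricted set is balanced and satisfies (D). ∎

**Example 3.4.** Let $m=2$, $n=3$ and $\pi=1278\,|\,3456$. The rank of $\pi$ in $P^2(A_3)$ is $1$, and $\Delta_A(1)=3$.

The early points are $1,2,3,4$, and only $2$ is blocked. The coverings in $E^-$ above $\pi$ detach the runs $27$, $45$ and $56$. Those in $E^+$ detach $12$, $27$ and $45$. Neither set contains a covering ending at $\pi$.

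## 4. The Sperner property

**Theorem 4.1.** *Let $W$ have rank $n$ and be a product of Coxeter groups of types $A$, $B$ and $I_2$. For every $m\ge1$, the poset of $m$-divisible noncrossing partitions of $W$ is Sperner. More precisely, $P^m(W)$ has a partition into saturated chains, each of which meets the rank $k^*=\lceil(mn-1)/(m+1)\rceil$.*

**Proof.** The irreducible factors are $m$-balanced by Propositions 2.5, 3.1, 3.2 and 3.3. Their product is $m$-balanced by Lemma 2.2. The matchings constructed in Theorem 2.1 give the required chains. ∎

Combining this with the known rank numbers [Ed], [Ar] gives the widths.

**Corollary 4.2.** *Let $k=\lceil(mn-1)/(m+1)\rceil$. The maximum size of an antichain of $m$-divisible noncrossing partitions of $\{1,\dots,m(n+1)\}$ is*
$$
\frac1{k+1}\binom nk\binom{m(n+1)}k .
$$
*The corresponding maximum in type $B_n$ is $\binom nk\binom{mn}k$.*

For instance, $P^2(A_3)$ has rank numbers $1,12,28,14$. Here $k=2$, and the width is $28$.

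## 5. Arbitrary Coxeter groups

We now let $W$ be any finite Coxeter group of rank $n$, with root system $\Phi$ and positive roots $\Phi^+$. Let $\beta_t$ be the positive root of a reflection $t$.

For $w\le c$, the reflections $t\le w$ generate the smallest parabolic subgroup $W_w$ containing $w$. It has rank $|w|$ and contains every $v\le w$ [Ar]. Let $\Phi_w$ be its root system, and let $R(w)\ge|w|$ be the number of its reflections. We use the following known fact; see [BiJV, Section 3] and [Rea].

**Proposition 5.1.** *If $w\le c$, then $w$ is the product, in some order, of the simple reflections of $W_w$ determined by the positive system $\Phi_w\cap\Phi^+$.*

Say that $w$ *reverses* $t$ if $w^{-1}\beta_t$ is negative. For any $v$, exactly one of $v$ and $tv$ reverses $t$. By Proposition 5.1, an element $w\le c$ reverses exactly $|w|$ of the reflections $t\le w$. For these $t$, the element $tw$ is obtained by deleting one factor from the product in that proposition. These are the coverings of $NC(W)$ which agree with the Bruhat order, studied by Biane and Josuat-Vergès [BiJV].

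Let $x=(w_1,\dots,w_m)\in P^m(W)$. For a reflection $t\le w_0$ and $1\le j\le m$, put
$$
t_j=(w_1\cdots w_{j-1})^{-1}\,t\,(w_1\cdots w_{j-1}).
$$
Replacing $w_j$ by $t_jw_j$ multiplies $w_1\cdots w_m$ on the left by $t$, and gives an upper cover of $x$. Each upper cover arises from exactly one pair $(t,j)$. Thus $x$ has $mR(w_0)$ upper covers. It has $R(w_1)+\cdots+R(w_m)$ lower covers.

**Lemma 5.2.** *For each reflection $t\le w_0$, there is at most one $j$ such that $w_j$ reverses $t_j$.*

**Proof.** Put $\gamma_j=(w_1\cdots w_j)^{-1}\beta_t$, so that $\gamma_{j-1}$ is a root of $t_j$. Then $w_j$ reverses $t_j$ exactly when $\gamma_{j-1}$ and $\gamma_j$ have opposite signs. Suppose that there are two such indices, and let $j<l$ be the first two.

Put $v=w_j\cdots w_l$ and $w=t_jv$. Then $w\le c$ and $|w|=|v|+1$. The roots $\gamma_{j-1}$ and $\gamma_l=v^{-1}\gamma_{j-1}$ have the same sign. So $v$ does not reverse $t_j$, and $w$ does. Hence $v$ lies in the subgroup $W'$ generated by all but one of the simple reflections of $W_w$.

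We have $t_j\notin W'$, because $w\notin W'$. On the other hand, $w_j\le v$ implies $w_j\in W'$. But $W'$ permutes the positive roots of $\Phi_w$ which are not roots of $W'$. So $w_j$ does not reverse $t_j$, a contradiction. ∎

**Theorem 5.3.** *Let $W$ be a finite Coxeter group of rank $n$.*

*(a) If $m>n$, then $P^m(W)$ is strongly Sperner.*

*(b) If $m>n/2$, then $P^m(W)$ is Sperner.*

**Proof.** Let $E$ be the set of coverings given by the pairs $(t,j)$ such that $w_j$ does not reverse $t_j$. Equivalently, the new factor $t_jw_j$ reverses $t_j$. By the discussion after Proposition 5.1, $d_E(y)$ equals the rank of $y$.

If $x$ has rank $n-r$, then Lemma 5.2 gives
$$
u_E(x)\ge(m-1)R(w_0)\ge(m-1)r .
$$
By Lemma 1.1, rank $n-r$ is matched into rank $n-r+1$ whenever $(m-1)r\ge n-r+1$, that is, whenever $mr>n$.

(a) If $m>n$, this holds for all $r\ge1$. So $P^m(W)$ is partitioned into saturated chains ending in the top rank. A union of $j$ antichains meets each of these chains in at most as many elements as the union of the top $j$ ranks does.

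(b) By (a) we may assume $n/2<m\le n$. The upward matchings exist for all $r\ge2$. An element of rank $n-1$ has exactly $m$ upper covers, while an element of rank $n$ has at least $n\ge m$ lower covers. By the dual of Lemma 1.1, applied to all coverings, rank $n$ is matched into rank $n-1$. ∎

**Remark 5.4.** Together with Theorem 4.1 and the case $m=1$ of [Mü], Theorem 5.3 leaves the Sperner property of an irreducible group undecided only in the following cases:

- $D_n$ with $2\le m\le n/2$;
- $F_4$ and $H_4$ with $m=2$;
- $E_6$ and $E_7$ with $m=2,3$;
- $E_8$ with $m=2,3,4$.

Finally, recall that a ranked poset has the *normalized matching property* if every $X\subseteq P_k$ has at least $|X|\,|P_{k+1}|/|P_k|$ upper covers. This property implies the strong Sperner property [En]. It cannot be used to answer Armstrong's question for all groups.

**Proposition 5.5.** *For every $m\ge2$, the poset $P^m(E_8)$ fails to have the normalized matching property.*

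**Proof.** The Fuss–Narayana numbers of $E_8$ [Ar, Section 3.5] give
$$
|P_1|=120m,\qquad |P_2|=\tfrac12\,35m(105m-17).
$$
Let $s$ be the simple reflection at the branch node. The poset does not depend on the choice of $c$, so we may choose $c$ ending in $s$. For $x=(s,1,\dots,1)$, the element $w_0$ is a Coxeter element of type $A_1\times A_2\times A_4$. Hence $x$ has $m(1+3+10)=14m$ upper covers. However,
$$
\frac{|P_2|}{|P_1|}=\frac{7(105m-17)}{48}>14m\qquad\text{for } m\ge2,
$$
so the condition fails for $X=\{x\}$. ∎
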